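\documentclass[aps,pre,twocolumn,10pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\begin{document}
\title{Entropy of fully packed long rods: the subleading term on the square lattice\\ and the failure of super-universality in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the entropy per site $S_d(k)$ of complete coverings of the $d$-dimensional hypercubic lattice by straight rods of length $k$. Dhar and Rajesh showed that $k^2S_2(k)/\ln k\to1$ as $k\to\infty$, and conjectured the same limit for every $d\geq2$. On the square lattice, we prove that $k^2S_2(k)=\ln k-\ln\ln\ln k+o(1)$. For every $d\geq3$, we prove by an explicit construction that $S_d(k)\geq c_d\,k^{-d/(d-1)}$, with $c_d>0$. The conjecture is therefore false in all dimensions above two. In particular, the entropy on the cubic lattice is at least of order $k^{-3/2}$.
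\end{abstract}

\maketitle

\section{Introduction}

Hard rods are among the simplest systems in which entropy alone produces order~\cite{onsager}. On the square lattice, rods covering $k$ consecutive sites ($k$-mers) form a nematic phase at intermediate densities when $k$ is large~\cite{gd,dg}, and simulations indicate that this order is lost again near full packing~\cite{gd,krds}. On the cubic lattice, simulations at high density show a phase made of weakly coupled two-dimensional layers~\cite{vdr}. A natural starting point for a theory of these dense phases is the fully packed limit. Its most basic property is the entropy per site, which we denote by $S_d(k)$ on the $d$-dimensional hypercubic lattice.

On the square lattice, this entropy is known exactly only for dimers~\cite{kasteleyn,tf}. It has been estimated from transfer matrices for trimers~\cite{gdj} and for $k\leq10$~\cite{rsd}, and from Husimi trees for $k\leq7$~\cite{rso}. Tilings of strips of width $2k$ have been counted exactly~\cite{dr,akr}. For long rods, the best bounds known to us are
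\be
\ln k-o(\ln\ln k)\leq k^2S_2(k)\leq\ln(\gamma k)+o(1),
\label{eq:old}
\ee
with $\gamma\approx1.605$. The upper bound is due to Gagunashvili and Priezzhev~\cite{gp}. The lower bound is due to Dhar and Rajesh~\cite{dr}, who thereby identified the leading term $k^{-2}\ln k$. These bounds do not decide whether $k^2S_2(k)-\ln k$ stays bounded.

For $d\geq3$, stacking independent planar tilings gives $S_d(k)\geq S_2(k)$. From a perturbation expansion about such layered states, Dhar and Rajesh conjectured the super-universal law
\be
\lim_{k\to\infty}\frac{k^2S_d(k)}{\ln k}=1\quad\text{for all }d\geq2.
\label{eq:conj}
\ee
We know of no earlier proof or disproof of it for any $d\geq3$.

In this paper, we prove two results. On the square lattice,
\be
k^2S_2(k)=\ln k-\ln\ln\ln k+O\!\left(\frac{\ln\ln\ln k}{\ln\ln k}\right).
\label{eq:main2}
\ee
This improves both sides of Eq.~(\ref{eq:old}), and determines $k^2S_2(k)$ up to an error that tends to zero. For every $d\geq3$, there is a constant $c_d>0$ such that, for all $k\geq2$,
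\be
S_d(k)\geq c_d\,k^{-d/(d-1)}.
\label{eq:maind}
\ee
Thus the limit in Eq.~(\ref{eq:conj}) is infinite for every $d\geq3$. Since $S_d(k)\leq k^{-1}\ln d$, the exponent in Eq.~(\ref{eq:maind}) becomes sharp as $d\to\infty$.

The two results come from different motions of the rods. In the plane, the entropy is mainly that of sliding $k\times k$ squares. In higher dimensions, a closed chain of rods can also advance by one site along itself. We show that $k^d$ such chains can be placed in a fully packed box of side $O(k^{d/(d-1)})$, in such a way that they all move independently.

Section~\ref{sec:prelim} gives the definitions and decomposes a planar tiling into nested domains. The lower and upper bounds in Eq.~(\ref{eq:main2}) are proved in Secs.~\ref{sec:lower} and \ref{sec:upper}. Section~\ref{sec:high}, which does not use the planar results, proves Eq.~(\ref{eq:maind}). Section~\ref{sec:concl} discusses what remains open.

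\section{\label{sec:prelim}Preliminaries}

We regard sites as unit cubes and use open boundary conditions, as in Ref.~\cite{dr}. Let $N(\mathcal B)$ be the number of tilings of a box $\mathcal B$ by $k$-mers, and let $|\mathcal B|$ be its volume. The entropy $S_d(k)$ is the limit of $\ln N(\mathcal B)/|\mathcal B|$ over large cubes whose side is a multiple of $k$. Disjoint copies of a box can be tiled independently. Hence the limit exists, and
\be
S_d(k)\geq\frac{\ln N(\mathcal B)}{|\mathcal B|}
\label{eq:box}
\ee
for every box that can be tiled. If the rods are placed in lexicographic order, each has at most $d$ possible orientations, which gives $S_d(k)\leq k^{-1}\ln d$.

From here to the end of Sec.~\ref{sec:upper}, we take $d=2$ and write $\lambda=\ln k$. Consider a tiling of $[0,L]\times[0,M]$, where $L$ and $M$ are multiples of $k$, and put $A=LM/k^2$. We extend the tiling to the plane using horizontal rods whose ends lie on the lines $x\equiv0\pmod k$.

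\subsection{Labelling the rods by a tree}

We use the height function of Kenyon and Kenyon~\cite{kk}, which builds on the tiling groups of Conway, Lagarias and Thurston~\cite{cl,thurston}. It takes values in the group generated by $a$ and $b$ with the only relations $a^k=b^k=1$. Give the origin the height $1$, and walk along the boundaries of rods. Multiply the height on the right by $a^{\pm1}$ at each step in the direction $\pm x$, and by $b^{\pm1}$ at each step in the direction $\pm y$. The product around any rod is $1$, so the result does not depend on the path. In the height of the point $(x,y)$, the exponent sums of $a$ and $b$ are $x$ and $y$ modulo $k$.

Form a graph whose vertices are the cosets $g\langle b\rangle$, said to be of type H, and the cosets $g\langle a\rangle$, said to be of type V. Each group element $g$ is an edge, joining $g\langle b\rangle$ to $g\langle a\rangle$. Since the group is a free product, this graph is a tree~\cite{serre}. We root it at $\langle b\rangle$, so that the vertices of even depth have type H. The \emph{phase} of $g\langle b\rangle$ is the exponent sum of $a$ in $g$, and the phase of $g\langle a\rangle$ is the exponent sum of $b$, both modulo $k$. The $k$ neighbors of any vertex have $k$ different phases.

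The heights of the four corners of a horizontal rod lie in one coset of type H, and those of a vertical rod lie in one coset of type V. We label each rod by this vertex of the tree. All rods outside the rectangle are labelled by the root.

\subsection{Nested domains}

For a vertex $u$ other than the root, let $Q_u$ be the union of the rods labelled by $u$ or by a descendant of $u$. Let $g$ be the edge from $u$ to its parent. The exponent sums of $g$ are the phases of these two vertices. The points with these coordinates modulo $k$ are the corners of a grid of $k\times k$ squares, which we call the grid of $u$. We claim that $Q_u$ is a union of squares of this grid.

{\bf Proof:} Label a unit edge on the boundary of a rod by $h\langle a\rangle$ if it is horizontal and by $h\langle b\rangle$ if it is vertical, where $h$ is the height of either endpoint. A short side of a rod has the same label as the rod. A unit edge on a long side has a label adjacent to that of the rod, and the tree edge between the two labels is the common height of the two corners on that side.

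Now let $e$ be a unit edge on the boundary of $Q_u$. The labels of the two rods meeting along $e$ are separated in the tree by $g$. So one of these labels is separated by $g$ from the label of $e$. Hence $e$ lies on a long side whose corners have height $g$, and therefore on a line of the grid of $u$. This proves the claim.

We call an edge-connected component of the squares of $Q_u$ a \emph{domain}. It inherits the type, phase and depth of $u$. The whole rectangle is the root domain. Every other domain lies inside a unique domain of the parent vertex, and is called a child of that domain. The \emph{core} of a domain is what remains when its children are removed. It is covered by horizontal rods for type H, and by vertical rods for type V.

Divide each non-root domain into \emph{bands}. For type V these are the maximal horizontal runs of squares, and for type H the maximal vertical runs. Then
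\be
\begin{gathered}
\text{a band of $l$ squares contains at most}\\
\text{$l-1$ squares of children.}
\end{gathered}
\label{eq:band}
\ee
Indeed, take a domain of type V. Its grid and the grid of any child have the same horizontal lines, so each square of the child lies in a single band. Their vertical lines differ, because the parent and the child have different phases. Hence no child covers the leftmost column of sites of a band, and Eq.~(\ref{eq:band}) follows. The argument for type H is the same.

Let $wk^2$ be the area of the core of a non-root domain. Then $w$ is an integer, and by Eq.~(\ref{eq:band}) it is at least the number of bands of the domain.

\subsection{Blocks}

Suppose that a domain of type V has $w=1$. It is then a single band of $l$ squares, containing $l-1$ squares of children. These children have type H and are confined to the band, so each of their own bands is a single square. By Eq.~(\ref{eq:band}), they have no children. The domain is thus an $lk\times k$ rectangle, filled by $k$ vertical rods and $l-1$ squares of horizontal rods, in some order.

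We call such a tiled rectangle, or its rotation by $90^\circ$, a \emph{block} of length $l$. The number of blocks of length $l$ with a given orientation is
\be
C_l=\binom{k+l-1}{l-1}.
\ee

\section{\label{sec:lower}Lower bound on the square lattice}

Blocks are the configurations used in Ref.~\cite{dr} to bound the entropy of strips of width $lk$ at fixed $l$. For the lower bound, we only have to let $l$ grow with $k$ at the right rate.

Let $l=\lceil\ln\lambda\rceil$ and $t=\lfloor k/(l\lambda)\rfloor$. In an $lk\times(k+t)$ rectangle, place one block of length $l$ at any of the $t+1$ possible heights, and fill the other rows with horizontal rods. Since $C_l\geq k^{l-1}/(l-1)!$, this gives at least $k^l/(\lambda\,l!)$ tilings. The area is at most $lk^2[1+1/(l\lambda)]$. For large $k$, Eq.~(\ref{eq:box}) then gives
\be
k^2S_2(k)\geq\lambda-\frac{1+\ln\lambda+\ln l!}{l}.
\ee
Using $\ln\lambda\leq l$ and $\ln l!=l\ln l-l+O(\ln l)$, we obtain
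\be
k^2S_2(k)\geq\lambda-\ln\ln\lambda-O\!\left(\frac{\ln\ln\lambda}{\ln\lambda}\right).
\label{eq:lower}
\ee

\section{\label{sec:upper}Upper bound on the square lattice and the subleading term}

We now show that no other arrangement does appreciably better. Call the root domain \emph{major}, and recursively call a child of a major domain major if it has $w\geq2$. The other children of major domains are blocks. So the rectangle is partitioned into these blocks and the cores of the major domains.

Let $Ek^2$ be the total area of the major cores. Let $K$ be the number of non-root major domains, and let $B$ be the total number of their bands. Then
\be
K\leq E/2,\qquad B\leq E.
\label{eq:KB}
\ee
The collection of these $K$ domains, each recorded as a region together with its depth, will be called the \emph{skeleton} of the tiling. We first count skeletons, and then the tilings with a given skeleton.

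\subsection{Counting skeletons}

We show that, for $0<\theta<1$,
\be
\sum_{\rm skeletons}k^{-K}(\theta/2)^{2B}\leq(1-\theta)^{-4A}.
\label{eq:skel}
\ee

{\bf Proof:} As in Ref.~\cite{gp}, mark the $A$ sites whose coordinates are both multiples of $k$. Every $k\times k$ square contains exactly one marked site. A band of type V thus covers an interval in a row of marked sites, and a band of type H covers an interval in a column. By Eq.~(\ref{eq:band}), at least one marked site of each band lies in the core of its domain. We encode a skeleton in three steps.

(i) At each marked site, record how many horizontal intervals start there, how many end there, and the same two numbers for vertical intervals. This is an array of $4A$ non-negative integers with sum $2B$.

Suppose that two different bands of type V share a marked site. Then one of their domains is an ancestor of the other. The interval of the inner band lies inside that of the outer band, because the latter is a maximal run. The inclusion is strict, because the outer band has a marked site in its core. So the horizontal intervals are nested or disjoint, and are recovered from the array by matching parentheses. Each lies inside one interval for every ancestor of type V, so the depths are recovered too. The same holds for the vertical intervals.

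(ii) Consider the pairs of bands of equal depth that lie in adjacent rows of marked sites (adjacent columns, for type H) and contain neighboring marked sites. For each such pair, record whether the two bands belong to the same domain. Domains are edge-connected, so this determines how the bands are grouped into domains.

At a given depth, the intervals in a row are disjoint. Charge each pair to the interval that ends first, breaking ties arbitrarily. An interval is then charged at most once from each side. There are therefore at most $2B$ pairs, and at most $2^{2B}$ possible records.

(iii) Record the phase of each domain. There are at most $k^K$ possibilities.

The parent of a domain is the domain of the preceding depth that contains its marked sites. The two phases fix its grid, and its marked sites then fix its squares. Hence the three records determine the skeleton. An array in step (i) contributes at most $\theta^{2B}$ to the sum in Eq.~(\ref{eq:skel}). Summing over all arrays proves the bound.

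\subsection{Filling a skeleton}

Give a weight $q$ to each rod in a major core, and a weight $\xi^l$ to each block of length $l$ in the partition above. Suppose that
\be
q+\sum_{l\geq1}C_l\xi^l=q+\frac{\xi}{(1-\xi)^{k+1}}\leq1.
\label{eq:kraft}
\ee
Then the tilings with a given skeleton have total weight at most $1$.

This is the usual argument for Kraft's inequality. Build the tiling one piece at a time. The leftmost of the lowest uncovered sites must be the lower left corner of a core rod or of a block. The orientation of that piece is fixed by the type of the deepest major domain containing the site. By Eq.~(\ref{eq:kraft}), the weights of the available choices add up to at most $1$ at every step, and the assertion follows by induction on the uncovered area.

We choose
\be
q=e^{-\lambda/(4k)},\quad \xi=\frac Tk,\quad T=\ln\lambda-\ln\ln\lambda-2.
\ee
For large $k$, we have $Te^T\leq e^{-2}\lambda$. The sum in Eq.~(\ref{eq:kraft}) is then at most $[e^{-2}+o(1)]\lambda/k$, while $1-q=[1/4+o(1)]\lambda/k$. Since $e^2>4$, Eq.~(\ref{eq:kraft}) holds for large $k$.

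\subsection{Combining the estimates}

A tiling has $kE$ rods in its major cores, and its blocks have total length $A-E$. Its weight is therefore $k^{-E/4}\xi^{A-E}$. Take $\theta=2T^{1/2}k^{-1/8}$, so that $(\theta/2)^2=\xi k^{3/4}$, and $\theta<1$ for large $k$. By Eq.~(\ref{eq:KB}),
\be
k^{-K}(\theta/2)^{2B}\,k^{-E/4}\xi^{A-E}\geq\xi^A.
\ee
We sum this over all tilings of the rectangle $\mathcal B$, first at fixed skeleton and then using Eq.~(\ref{eq:skel}). The result is $N(\mathcal B)\,\xi^A\leq(1-\theta)^{-4A}$. Hence
\begin{align}
k^2S_2(k)&\leq\lambda-\ln T-4\ln(1-\theta)\nonumber\\
&=\lambda-\ln\ln\lambda+O\!\left(\frac{\ln\ln\lambda}{\ln\lambda}\right).
\label{eq:upper}
\end{align}
Equations~(\ref{eq:lower}) and (\ref{eq:upper}) together prove Eq.~(\ref{eq:main2}).

\section{\label{sec:high}Lower bound in higher dimensions}

Let $d\geq3$ and $D=d-1$. Divide the lattice into cubes of side $k$, called \emph{cells}. The cell $p\in\mathbb Z^d$ consists of the sites $kp+v$, where the position $v$ runs over $P=\{0,\dots,k-1\}^d$. We construct a box, $O(k^{1/D})$ cells on a side, that has a different tiling for each of the $2^{k^d}$ functions $\omega:P\to\{0,1\}$.

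For a sign vector $s\in\{\pm1\}^d$, let
\be
|v|_s=\sum_{i:\,s_i=1}v_i+\sum_{i:\,s_i=-1}(k-1-v_i).
\ee
For each \emph{label} $j=0,1,\dots,d(k-1)$, define
\be
\Lambda^s_j=\{v\in P:\ |v|_s<j+\omega(v)\}.
\label{eq:pile}
\ee
Let $e_i$ be the unit vector along axis $i$. If $v\in\Lambda^s_j$ and $v-s_ie_i\in P$, then $v-s_ie_i\in\Lambda^s_j$. Thus $\Lambda^s_j$ is a pile of unit cubes in a corner of the cell, and $\omega$ decides which cubes on its surface are present.

Rods can transmit the shape of such a pile from cell to cell in the directions $s_ie_i$. To complete a circuit, the signs must be reversed. When one sign $s_i$ is reversed, the nontrivial layers of the piles perpendicular to $e_i$ keep their shapes but are redistributed among the labels. The task is to carry out this redistribution in a small volume.

\subsection{Two regions that can be tiled}

Call one axis vertical, and let $z\in\{0,\dots,k-1\}$ be the vertical component of the position. The sites of a cell with a given $z$ form a \emph{plate}. A plate can be tiled on its own by parallel rods.

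\emph{Ducts.} Let $\mu$ be a set of positions in layer $z$ that is closed under decreasing any horizontal coordinate. Let $p^{(0)},\dots,p^{(r)}$, with $r\geq1$, be a path of cells whose unit steps are all in positive horizontal directions. The duct along this path lies in layer $z$ of these cells. It consists of the complement of $\mu$ in the first plate, all the intermediate plates, and $\mu$ in the last plate. Every duct can be tiled.

{\bf Proof:} For each step, take the complement of $\mu$ in the plate that is left, together with $\mu$ in the plate that is entered. These sets partition the duct. Each line parallel to the step that meets such a set does so in exactly $k$ consecutive sites.

\emph{Shafts.} Take a vertical column of cells, with floors numbered $0,\dots,H$. Let $\Gamma\subset P$ be closed under increasing $z$, and let
\be
1\leq f(0)\leq f(1)\leq\dots\leq f(k-1)\leq H.
\label{eq:floors}
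\ee
Remove $P\setminus\Gamma$ from the cell on floor $0$. For each $z$, also remove layer $z$ of $\Gamma$ from the cell on floor $f(z)$. What remains is called a shaft. Every shaft can be tiled by vertical rods.

{\bf Proof:} On a given vertical line, $\Gamma$ consists of the positions $z\geq z_0$. If $z_0=k$, a run of $kH$ sites remains. Otherwise, the removed sites are at the heights $0,\dots,z_0-1$ and $kf(z)+z$, for $z_0\leq z<k$. The remaining runs have lengths $kf(z_0)$, $k[f(z+1)-f(z)]$ and $k[H-f(k-1)]$. All of these are multiples of $k$.

\subsection{A closed polygon}

The ducts and shafts will follow a polygon whose shape depends only on $d$. It is made of \emph{stages}, each of which reverses one sign.

The state of a stage consists of an axis $i$, a sign vector $s$, and a \emph{layout}. A layout is an ordering $a_1,\dots,a_D$ of the axes other than $i$, together with signs $\eta_1,\dots,\eta_D$. The stage makes $2D+1$ moves, along the axes
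\be
i,\ a_1,\ a_2,\dots,a_D,\dots,a_2,\ a_1,\ i.
\label{eq:moves}
\ee
The direction of each move is given by $s$, except that the last move has direction $-s_i$.

The next stage has axis $i'=i+1$ modulo $d$. Its sign vector $s'$ is $s$ with $s_i$ reversed. Its layout is unchanged, except at the index $m$ with $a_m=i'$, where
\be
a'_m=i,\qquad s'_i\,\eta'_m=-s'_{i'}\,\eta_m.
\label{eq:layout}
\ee
This rule is invertible, and there are finitely many states. So a fixed initial state recurs, after a number of stages that must be a multiple of $2d$. This gives a cyclic sequence of moves.

Each axis is traversed in both directions. We can therefore assign distinct integers to the moves along that axis so that, in cyclic order, the integer increases at each positive move and decreases at each negative move. Taking these integers as the coordinates reached by the moves, we obtain a closed polygon. Any two of its sides that are not consecutive are disjoint.

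{\bf Proof:} Suppose that two sides meet. Along any axis perpendicular to both, they have the same coordinate, which must have been set by the same move. So one of the two arcs between them has no move along that axis. At least one of the arcs contains a whole stage, and hence uses every axis. The other arc therefore uses only the axes of the two sides. The direction along an axis reverses only between the first and last moves of a stage, and a stage uses $d\geq3$ axes. So this arc and the two sides form a monotone path, whose first and last sides can meet only if they are consecutive.

Now let
\be
n=\lceil(dk)^{1/D}\rceil.
\ee
Every label has an expansion $j=\sum_{m=1}^Dj_mn^{D-m}$ with digits $0\leq j_m<n$. Magnify the polygon by the factor $8n$ and draw it in the lattice of cells. We specify cells by their \emph{displacements} from the polygon. All displacements will be at most $3n$ in each coordinate. Hence cells attached to non-consecutive sides never coincide.

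\subsection{One stage}

Near the vertex where one stage ends and the next begins, we place a \emph{junction cell} for each label $j$. For every $m$, its displacement is $2\eta_mj_m$ along $a_m$ and $2\eta'_mj_m$ along $a'_m$. The two layouts agree on their common axes, and together they specify all $d$ coordinates.

To describe a stage, we reflect axes (by $p_c\to-p_c$, $v_c\to k-1-v_c$) so that $s=(1,\dots,1)$. We call axis $i$ vertical, and refer to $a_m$ as axis $m$. The sign $\eta_m$ becomes $\epsilon_m=s_{a_m}\eta_m$, where $s$ is the original sign vector. The polygon now rises, makes $2D-1$ horizontal moves in positive directions, and descends.

On each junction cell at either end of the stage, erect a vertical column of cells, reaching $3n$ floors above the horizontal part of the polygon. We call these the entrance and exit columns. Entrance column $j$ will hold a shaft with $\Gamma=P\setminus\Lambda^s_j$, and exit column $j'$ a shaft with $\Gamma=\Lambda^{s'}_{j'}$. Both sets are closed under increasing $z$.

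For $0\leq z<k$ and $0\leq h\leq D(k-1)$, put
\be
j=h+z,\qquad j'=h+k-1-z.
\label{eq:jj}
\ee
By Eq.~(\ref{eq:pile}), layer $z$ of $\Lambda^s_j$ and layer $z$ of $\Lambda^{s'}_{j'}$ are the same set $\mu$. We join entrance column $j$ to exit column $j'$ by a duct in layer $z$, with this $\mu$.

The route of the duct changes the digits of $j$ into those of $j'$ one at a time, an idea familiar from switching networks~\cite{lawrie}. To allow for carries, we use the intermediate values
\be
F_m=j_m-3j'_m.
\ee
The route lies on the floor with vertical displacement $F_1$. It starts in entrance column $j$, where its displacement along each axis $m$ is $2\epsilon_mj_m$. It then follows the horizontal moves of the stage. The move along axis $m$ ends at the displacement
\be
\begin{aligned}
&\epsilon_{m+1}F_{m+1}&&\text{for } m=1,\dots,D-1,\text{ and then}\\
&2\epsilon_mj'_m&&\text{for } m=D,\dots,1.
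\end{aligned}
\label{eq:route}
\ee
The route thus ends in exit column $j'$. For $d=3$, it consists of three straight runs.

One adjustment is needed to bypass the other columns. The first unit step along axis $2$ is taken at the very start of the route, and the last unit step along axis $2$ at the very end. The two runs along axis $1$ then have the odd displacements $2\epsilon_2j_2+1$ and $2\epsilon_2j'_2-1$ along axis $2$. Every step of the route is in a positive direction.

In each column, let $f(z)$ be the floor at which the duct in layer $z$ is attached. At fixed $j$, the label $j'$ decreases with $z$. At fixed $j'$, the label $j$ increases with $z$. In both cases $F_1$ is non-decreasing in $z$. The layers that have a duct form a non-empty interval, and we extend $f$ by its end values on either side of that interval. Then Eq.~(\ref{eq:floors}) holds, and the shafts are defined.

\subsection{Absence of overlaps}

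We must check three things. Two columns share no cell, apart from their common junction cell if they have one. A route meets the columns only in its two end cells. Two routes of a stage with the same $z$ share no cell. Routes with different $z$ may share cells, since they use different plates. Only cells attached to the same side, or to consecutive sides, need to be compared.

At a turn, we use the following observation. Consider paths in a plane that arrive along one positive axis and leave along the other. If the sum of the two coordinates is the same at all their corners, then paths with different corners are disjoint. Indeed, this sum is smaller on the incoming arms and larger on the outgoing arms, and parallel arms lie on different lines.

\emph{Columns.} Columns on the same side are disjoint, because their transverse displacements give all the digits of their labels. If an exit column meets an entrance column of the next stage, their junction cells lie in one plane parallel to the axes $i$ and $i'$. By Eq.~(\ref{eq:layout}), the quantity $s'_ip_i+s'_{i'}p_{i'}$ is the same for all these junction cells. By the observation, the two columns have the same label and share only their junction cell.

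\emph{Routes and columns.} Along axis $2$, the columns of a stage have even displacements, while the runs along axis $1$ have odd displacements. So a route meets the columns only in its end cells.

\emph{Two routes.} Fix $z$, which fixes $\delta=j-j'$. We first show that
\be
\begin{gathered}
F_1,\dots,F_m\text{ determine the first $m$ digits}\\
\text{of both $j$ and $j'$.}
\end{gathered}
\label{eq:digits}
\ee
Let $J=\lfloor j/n^{D-m}\rfloor$ and $J'=\lfloor j'/n^{D-m}\rfloor$. Then $J-J'$ equals $\lfloor\delta/n^{D-m}\rfloor$ or exceeds it by one. It has the same parity as the known number $J-3J'=\sum_{r\leq m}F_rn^{m-r}$. So $J-J'$ is known as well, and hence so are $J$ and $J'$. Note also that the last $D-m$ digits of either label determine those of the other, since $\delta$ is fixed.

On a run along axis $m$, the transverse displacements give $F_1,\dots,F_m$ and the last $D-m$ digits of $j$ or of $j'$. These determine $j$. So different routes use different lines on each side.

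Finally, consider a turn between the axes $m-1$ and $m$. The displacements perpendicular to its plane give $F_1,\dots,F_{m-1}$ and the last $D-m$ digits of $j$ or of $j'$. They fix all digits of both labels except the $m$th, and therefore fix $j_m-j'_m$. Apart from a constant $\pm1$ when $m=2$, the sum of the two displacements in the plane, at the corner, is
\be
\begin{aligned}
\epsilon_m(F_m+2j_m)&=3\epsilon_m(j_m-j'_m)&&(m-1\to m),\\
\epsilon_m(F_m+2j'_m)&=\epsilon_m(j_m-j'_m)&&(m\to m-1).
\end{aligned}
\ee
It is thus the same for all routes that turn in a given plane. Their corners are distinct by the preceding paragraph, so the observation applies. This completes the check.

\subsection{Counting the tilings}

The ducts and shafts fit together as follows. In a junction cell, the exit shaft occupies $\Lambda^{s'}_j$, and the entrance shaft of the next stage occupies its complement. The set removed from a column in layer $z$ of floor $f(z)$ is exactly the end of the duct attached there, if there is one. If there is none, the value of $h$ given by Eq.~(\ref{eq:jj}) lies outside $[0,D(k-1)]$, and the removed set is empty or a whole plate. In all other cells on its route, a duct occupies a whole plate.

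So the ducts and shafts are disjoint, and in every cell the part that they leave uncovered is a union of parallel plates. All these pieces can be tiled. For every $\omega$, we obtain a tiling of the same cube, whose side is at most $\kappa_dn$ cells, where $\kappa_d$ depends only on $d$.

Different functions $\omega$ give different tilings. To see this, fix a stage with axis $i$ and sign vector $s$, and look at position $v$ in the junction cell at its entrance with label $|v|_s$. The rod covering this site is parallel to axis $i$ if $\omega(v)=0$, and to the axis of the preceding stage if $\omega(v)=1$.

Equation~(\ref{eq:box}) now gives
\be
S_d(k)\geq\frac{k^d\ln2}{(\kappa_dnk)^d}=\frac{\ln2}{(\kappa_dn)^d}.
\ee
Since $n\leq2(dk)^{1/(d-1)}$, this proves Eq.~(\ref{eq:maind}).

\section{\label{sec:concl}Concluding remarks}

On the square lattice with open boundaries, we have shown that $k^2S_2(k)-\ln k$ diverges like $-\ln\ln\ln k$, and that there is no further constant term. To this accuracy, the entropy is already attained by blocks of length about $\ln\ln k$, separated by thin layers of rods.

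In higher dimensions, we have shown that
\be
c_d\,k^{-d/(d-1)}\leq S_d(k)\leq k^{-1}\ln d.
\ee
Perfectly layered states therefore carry a vanishing fraction of the entropy as $k\to\infty$. In particular, the perturbative estimate that $S_3(k)-S_2(k)$ is of order $k^{-k}$ does not hold. Dhar and Rajesh had cautioned that their expansion might fail to converge to the true entropy~\cite{dr}. The tilings built here contain a rearrangement much smaller than the flip of a $k\times k$ square, which involves $k$ rods. Changing one value of $\omega$ moves a closed chain of only $O(k^{1/(d-1)})$ rods.

We have not found a matching upper bound for any fixed $d\geq3$, so the true exponent there remains open. We have also made no attempt to optimize $c_d$. Our bound overtakes the layered entropy only for very large $k$, and it does not conflict with the layering seen in simulations of short rods~\cite{vdr}. Whether typical fully packed states of very long rods select a plane is a separate question, which these bounds do not settle.

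\end{document}
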